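\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mh}{\widehat{\mathcal{M}}}
\newcommand{\Hh}{\widehat{\mathcal{H}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\begin{center}
{\large\bf A local generalized second law for the exact entropy\\ of crossed product algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip
\begin{center}{\bf Abstract}\end{center}
Crossed product constructions attach a von Neumann entropy to each cut of a Killing horizon. This entropy is known to be nondecreasing in a semiclassical limit, where it reduces to a relative entropy. We prove a local generalized second law for the exact entropy. It holds for every state of finite entropy, including mixed states and states in which the fields are entangled with the gravitational clock. Between any two ordered cuts the entropy can drop by at most $h(\frac34\Var\eta)$, where $\eta$ is the boost angle read by the clock and $h(x)=(1+x)\log(1+x)-x\log x$. If the clock is in a pure state, the drop is at most $\frac12\Var\eta$. These bounds do not depend on the field theory, on the state of the fields, or on the cuts. We also show that they cannot be replaced by zero. For every nontrivial half-sided modular inclusion and every Gaussian clock state, there are field states arbitrarily close to the vacuum for which the entropy strictly decreases. This answers a question of Faulkner and Speranza. At small $\Var\eta$, the order of our general bound is optimal up to its logarithm.

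\newpage
\section{Introduction}
The generalized second law (GSL) of Bekenstein \cite{JB} asserts that
\begin{equation}\label{Sgen}
S_{gen}=\Big\langle\frac{A}{4G_N}\Big\rangle+S_{QFT}
\end{equation}
does not decrease when a cut of a black hole horizon is moved to the future. Here $A$ is the area of the cut and $S_{QFT}$ is the entropy of the fields outside it. Wall \cite{AW} derived the GSL for arbitrary cuts from the monotonicity of relative entropy, given a way of renormalizing the two terms in (\ref{Sgen}).

Crossed products supply such a renormalization \cite{W,CLPW,CPW,JSS,KLS}. One adjoins a charge $q$ to the exterior fields. It may be the energy of an observer, or minus the late-time area perturbation in units of $4G_N$. Its conjugate $p$ acts as a clock, which reads the boost angle $\eta=2\pi p$. The fields dressed to this clock, together with $q$, generate a Type II algebra. The von Neumann entropy of this algebra is defined without a cutoff, and in a semiclassical limit it agrees with (\ref{Sgen}) up to a constant and the entropy of $q$.

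Ali and Suneeta \cite{AS}, and independently Faulkner and Speranza (FS) \cite{FS}, carried out this construction at each cut and obtained a local GSL. Both arguments take a product state $\Phi\otimes f$ of the fields and the clock, and approximate its entropy by minus a relative entropy of the fields, plus a term depending only on $f$. The approximation requires the spread of $q$ to be much larger than the spread of the boost energy of the fields. For a given $f$ this restricts $\Phi$. As Kirklin \cite{JK} has stressed, it can also hold at one cut and fail at the next. FS computed the corrections to the approximation and left open whether the corrected entropy is monotone. The difficulty is that the dressing depends on the cut, so the Type II algebras of different cuts are not nested.

Our goal is to settle this question and to remove the restriction on the state. Let $S_A$ and $S_B$ be the exact entropies at an earlier and a later cut. We prove that every state for which they are finite obeys
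\begin{equation}\label{intro1}
S_B-S_A\ \ge\ -h\big(\tfrac34\Var\eta\big),\qquad h(x)=(1+x)\log(1+x)-x\log x .
\end{equation}
For the product states of \cite{AS,FS}, now with $\Phi$ and $f$ arbitrary, we prove
\begin{equation}\label{intro2}
S_B-S_A\ \ge\ -\tfrac12\Var\eta .
\end{equation}
The right hand sides involve only the clock, and they vanish as its reading becomes sharp. A sharp clock therefore gives the GSL uniformly over all field states and all cuts, even where the semiclassical entropy formula fails. We then prove that $S_B<S_A$ does occur, with a drop of order $\Var\eta$ for suitable states.

Other results beyond \cite{AS} concern different comparisons. Exact inequalities are known when the later algebra lies in the far future and is a subalgebra of the earlier one \cite{CPW,FS}; these are not local. Kirklin \cite{JK} makes the position of each cut a further quantum degree of freedom. He bounds the entropy change below by the free energy of the later cut, which can be negative. Chandrasekaran and Flanagan \cite{CF} add boost and translation edge modes, and use a nesting property of the resulting algebras to obtain a GSL averaged over the position of the cut. Lin and Mondal \cite{LM} keep one algebra fixed and evolve the state by a channel with assumed properties. Corrections to the entropy of a single algebra from entanglement between clock and fields are computed in \cite{DEHK}. The inequalities (\ref{intro1}) and (\ref{intro2}) are for the original algebras of \cite{AS,FS}, with no added degrees of freedom and no expansion.

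The main new step is the observation that, after $q$ is blurred by one particular noise of order one, the purity of the state on the commutant is exactly monotone in the cut. The remaining tools are borrowed. They are the resolvent inequality for modular operators that underlies the monotonicity of relative entropy \cite{Petz,EW}, and the method of deriving an entropy inequality by differentiating an interpolation inequality, due to Hirschman \cite{Hir} and applied to data processing by Beigi \cite{Beigi}.

The paper is organized as follows. Section 2 states our assumptions on the field algebras. Section 3 reviews the Type II construction. In section 4 we prove the local GSL, and in section 5 we construct states whose entropy decreases. Section 6 is a discussion. Appendix A contains two estimates on the blurring, and Appendix B two technical steps.

\section{Horizon cuts and half-sided modular inclusions}
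Let $v_*(y)\le v_{**}(y)$ be two cuts of a Killing horizon, where $y$ labels the generators. Let $A\supset B$ be the wedges outside them, with von Neumann algebras of fields $\M_A$ and $\M_B$ on a Hilbert space $\mathcal H$. The GSL of section 4 needs one assumption.

\head{(H1)} $\M_B\subset\M_A$, and a unit vector $\Omega$ is cyclic and separating for both.

\medskip
Throughout, $C$ stands for either $A$ or $B$. We write $\Delta_C=e^{-K_C}$ and $J_C$ for the modular operator and conjugation of $(\M_C,\Omega)$. The Tomita operator of $\M_A$ extends that of $\M_B$. This gives the standard inequality (see section 3 of \cite{EW})
\begin{equation}\label{resolvent}
(1+\lambda\Delta_B)^{-1}\le(1+\lambda\Delta_A)^{-1},\qquad \lambda>0 .
\end{equation}
In section 5 we also use the following.

\head{(H2)} The inclusion is proper and half-sided modular: $\M_B\neq\M_A$, and $\Delta_A^{it}\M_B\Delta_A^{-it}\subset\M_B$ for $t\le0$.

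\medskip
By the structure theorem for such inclusions \cite{HSMI}, there is then a group $U(s)=e^{is\E}$ with $\E\ge0$, $\E\ne0$ and $\E\Omega=0$, such that
\begin{equation}\label{borchers}
\M_B=U(1)\M_AU(-1),\quad \Delta_A^{it}U(s)\Delta_A^{-it}=U(e^{-2\pi t}s),\quad J_A\E J_A=\E .
\end{equation}
In particular $K_B=U(1)K_AU(-1)$. The operator $\E$ generates the null translation from one cut to the other.

These are the assumptions used in \cite{AS,FS}, where their physical justification can be found. For a Rindler horizon $\Omega$ is the Minkowski vacuum, and for a static black hole it is the Hartle-Hawking state. For Kerr it is the stationary Gaussian state whose existence is assumed in \cite{AS}.

\section{Review: Type II construction for a horizon cut}
The Hilbert space of the fields and the clock is $\Hh=\mathcal H\otimes L^2(\R,dq)$, with $[q,p]=i$, so that $(e^{isp}f)(q)=f(q+s)$. The algebra of the cut is
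\begin{equation}\label{algebra}
\Mh_C=\{\pi_C(a),\,e^{itq}\ |\ a\in\M_C,\ t\in\R\}'',\qquad \pi_C(a)=e^{iK_Cp}\,a\,e^{-iK_Cp}.
\end{equation}
Since $K_C$ is $2\pi$ times the boost generator, the dressing is a boost by the angle
\[
\eta=2\pi p .
\]
The algebra has a faithful normal semifinite trace \cite{Tak,W,CPW}, fixed by
\begin{equation}\label{trace}
\Tr\big[\overline F(q)\,\hat a\,F(q)\big]=\big\langle\Omega\otimes e^{-q/2}F,\ \hat a\,(\Omega\otimes e^{-q/2}F)\big\rangle
\end{equation}
for $\hat a\in\Mh_C$ and bounded $F$ of compact support. Thus $\Tr F(q)=\int e^{-q}F(q)\,dq$ at every cut, which is the normalization of \cite{FS}. The dual action $\theta_s(\hat a)=e^{isp}\hat ae^{-isp}$ fixes $\pi_C(a)$, sends $q$ to $q+s$, and satisfies $\Tr\circ\,\theta_s=e^s\Tr$.

By a state we mean a density operator on $\Hh$. Its restriction to $\Mh_C$ has the form $\Tr(\rho_C\,\cdot\,)$, and the entropy of the cut is
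\[
S_C=S(\rho_C)=-\Tr\rho_C\log\rho_C .
\]
We say that a density $\rho$ has \emph{finite entropy} if $\Tr\rho|\log\rho|<\infty$. For $\Phi\otimes f$ with slowly varying $f$, the semiclassical formula \cite{CPW,JSS,FS} is
\begin{equation}\label{semi}
S_C\approx S_0-S_{rel}(\Phi\|\Omega)_{\M_C},\qquad S_0=-\int dq\,|f|^2\big(q+\log|f|^2\big).
\end{equation}
Together with the gravitational constraint, it identifies $S_C$ with the generalized entropy. None of our proofs uses (\ref{semi}).

In \cite{AS} the observer energy is positive, and the ADM energy is included as a further commuting generator in a product state. The first condition only restricts us to states supported on $q\ge0$. The second adds the same constant to $S_A$ and $S_B$. So that construction is covered as well.

\subsection{Vectors as operators}
Let $L^r(\Mh_C)$ be the space of measurable operators with $\|\xi\|_r=(\Tr|\xi|^r)^{1/r}<\infty$. These spaces obey the usual H\"older inequality and duality, and convergence in any of them implies convergence in measure \cite{Tak,FK}. Let $1_n$ be the indicator function of $[-n,n]$. For $\xi\in\Mh_C$ with $\xi=\xi\,1_n(q)$, put $W_C\xi=\xi(\Omega\otimes e^{-q/2}1_n)$. By (\ref{trace}), this extends to an isometry $W_C:L^2(\Mh_C)\to\Hh$ which turns left multiplication into the action of $\Mh_C$. From the definition,
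\begin{equation}\label{shift}
W_C\big(e^{-s/2}\theta_s(\xi)\big)=e^{isp}\,W_C\xi .
\end{equation}

For $a'\in\M_C'$ define $\varpi_C(a')=\pi_C(J_Ca'^*J_C)$. This map is linear, preserves adjoints and reverses products. Let $F,\tilde F$ be bounded functions with $\int e^{-q}|F|^2dq<\infty$. Viewing vectors of $\Hh$ as $\mathcal H$-valued functions of $q$, we have
\begin{equation}\label{dictionary}
W_C\big[F(q)\,\varpi_C(a')\,\tilde F(q)\big]=e^{-q/2}F(q)\,\tilde F(q+K_C)\,a'\Omega .
\end{equation}
To see this, let $a=J_Ca'^*J_C$, so that $e^{-K_C/2}a\Omega=a'\Omega$. If $\tilde F$ has compact support, then $K_C\Omega=0$ shows that the left side is
\[
F(q)\,e^{iK_Cp}\big(a\Omega\otimes e^{-q/2}\tilde F\big)=F(q)\,\tilde F(q+K_C)\,e^{-(q+K_C)/2}a\Omega ,
\]
which is the right side. For general $\tilde F$, apply this to $1_n\tilde F$. Both sides converge as $n\to\infty$, the left one because $F(q)\in L^2(\Mh_C)$.

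Taking $\tilde F=1$ shows that $W_C$ has dense range, so it is unitary. A unit vector $\Psi\in\Hh$ thus determines an operator
\[
\xi_C=W_C^{-1}\Psi
\]
at each cut, and $\rho_C=\xi_C\xi_C^*$. The commutant $\Mh_C'$ acts by right multiplication, so the state of $\Psi$ on the commutant has density $\rho_C'=\xi_C^*\xi_C$. By polar decomposition, $\rho_C$ and $\rho_C'$ have the same entropy.

Equation (\ref{dictionary}) also shows why (\ref{semi}) is not uniform in $\Phi$. If $f$ is supported in an interval of length $\ell$, the exact density does not see coherences between modular energies more than $\ell$ apart. The relative entropy does see them. For a matrix algebra in an equal superposition of $n$ such levels, the two sides of (\ref{semi}) differ by $\log n$, however large $\ell$ is.

\section{The Generalized Second Law (GSL)}
We will blur the charge by a random shift $s$. Its probability density $\nu$ is defined by
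\begin{equation}\label{nu}
\int ds\,\nu(s)\,e^{isp}=(\cosh\pi p)^{-1/2}.
\end{equation}
Appendix A shows that $\nu$ is a smooth, positive, even probability density with variance $\pi^2/2$. The reason for this choice is the identity
\begin{equation}\label{nunu}
e^{-s/2}\,(\nu*\nu)(s)=\frac{e^{-s/2}}{2\pi\cosh(s/2)}=\frac1\pi\,\frac1{1+e^s},
\end{equation}
whose right side will become the resolvent in (\ref{resolvent}).

By (\ref{shift}), the shifted vector $e^{isp}\Psi$ has density $\rho_s=e^{-s}\theta_s(\rho_B')$ on the commutant $\Mh_B'$. Define
\begin{equation}\label{holevo}
\bar\rho=\int ds\,\nu(s)\,\rho_s,\qquad I_B=\int ds\,\nu(s)\,S_{rel}(\rho_s\|\bar\rho).
\end{equation}
The quantity $I_B$ is the Holevo information about the shift that is available behind the later cut.

\head{Theorem 1:} \emph{Assume (H1), and consider a state with finite entropy at both cuts.}

\smallskip
\emph{a) If the state is pure, then $S_B-S_A\ge-I_B$.}

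\emph{b) For any such state, pure or mixed, $S_B-S_A\ge-h(\frac34\Var\eta)$.}

\emph{c) If the state is $\varrho\otimes|f\rangle\langle f|$, with $\varrho$ any density operator on $\mathcal H$, then $S_B-S_A\ge-\frac12\Var\eta$.}

\medskip
The proof has three steps. We first show that a blurred purity is monotone. We then convert this into the entropy inequality $S(\bar\rho)\ge S_A$. Finally we estimate the entropy added by the blurring.

\subsection{A purity that cannot increase}
Let $\mathcal D\subset\Hh$ be the space of finite sums
\begin{equation}\label{D}
\Psi=\sum_j a_j'\Omega\otimes e^{-q/2}F_j,\qquad a'_j\in\M_A',
\end{equation}
with $F_j$ bounded and of compact support. Since $\M_A'\subset\M_B'$, equation (\ref{dictionary}) gives $\xi_C=\sum_jF_j(q)\varpi_C(a_j')$ at both cuts, with the same $F_j$ and $a_j'$. These operators are bounded and their supports have finite trace, so they lie in every $L^r$. Define
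\[
Q_C=\Big\|\int ds\,\nu(s)\,e^{-s/2}\theta_s(\rho_C')\Big\|_2^2 .
\]

\head{Lemma 1:} \emph{For $\Psi\in\mathcal D$, we have $Q_B\le Q_A\le\|\xi_A\|_4^4$.}

\head{Proof:} The maps $e^{-s/2}\theta_s$ form a unitary group on $L^2(\Mh_C)$. The triangle inequality therefore gives $Q_A\le\|\rho_A'\|_2^2=\|\xi_A\|_4^4$.

For the first inequality, expand the square and use the group property and (\ref{nunu}):
\begin{equation}\label{Q1}
Q_C=\frac1\pi\int\frac{ds}{1+e^s}\Tr\big[\rho_C'\,\theta_s(\rho_C')\big]
=\frac1\pi\int\frac{ds}{1+e^s}\,\big\|\xi_C\,\theta_s(\xi_C)^*\big\|_2^2 .
\end{equation}
Now $\xi_C\theta_s(\xi_C)^*=\sum_{j,k}F_j(q)\,\varpi_C(a_k'^*a_j')\,\overline{F_k}(q+s)$. By (\ref{dictionary}),
\[
\big\|\xi_C\,\theta_s(\xi_C)^*\big\|_2^2=\int dq\,e^{-q}\,\Big\|\sum_{j,k}F_j(q)\,\overline{F_k}(q+s+K_C)\,a_k'^*a_j'\Omega\Big\|^2 .
\]
Insert this in (\ref{Q1}) and use the spectral representation of $K_C$. At fixed $q$ and fixed spectral value of $K_C$, change variables from $s$ to $q'=q+s+K_C$. The integrand is nonnegative, so the order of integration does not matter. Since $e^s=e^{q'-q}\Delta_C$, we obtain
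\begin{equation}\label{Q2}
Q_C=\frac1\pi\int dq\,dq'\,e^{-q}\,\Big\langle Z(q,q'),\,\frac1{1+e^{q'-q}\Delta_C}\,Z(q,q')\Big\rangle ,
\end{equation}
where
\[
Z(q,q')=\sum_{j,k}F_j(q)\,\overline{F_k}(q')\,a_k'^*a_j'\Omega .
\]
The vector $Z(q,q')$ does not depend on the cut. Hence (\ref{resolvent}) gives $Q_B\le Q_A$. \qed

\subsection{From purity to entropy}
We now restate Lemma 1 as a bound on a linear map. Let $\mathcal R=\Mh_B\otimes\mathcal B(L^2(\R,ds))$, with the product trace, and fix a unit vector $e\in L^2(\R,ds)$. A square integrable function $\zeta(s)$ with values in $L^2(\Mh_B)$ defines a ``column'' $\zeta\in L^2(\mathcal R)$ through the isometry $\zeta_0\otimes g\mapsto\zeta_0\otimes|g\rangle\langle e|$. It satisfies
\begin{equation}\label{column}
\zeta^*\zeta=\int ds\,\zeta(s)^*\zeta(s)\otimes|e\rangle\langle e| .
\end{equation}
Bounded functions of $s$ belong to $\mathcal R$ and act on columns by left multiplication. Define $T:L^2(\Mh_A)\to L^2(\mathcal R)$ by
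\[
(T\xi_A)(s)=\sqrt{\nu(s)}\;e^{-s/2}\,\theta_s(\xi_B),\qquad \xi_B=W_B^{-1}W_A\,\xi_A .
\]
This is a linear isometry, and $|T\xi_A|^2=\bar\rho\otimes|e\rangle\langle e|$.

\head{Lemma 2:} \emph{For every $\xi\in L^2(\Mh_A)\cap L^4(\Mh_A)$ and every $n$,}
\begin{equation}\label{L4}
\big\|1_n(s)\,e^{s/4}\,T\xi\big\|_4\le\|\xi\|_4 .
\end{equation}

\head{Proof:} Suppose first that $W_A\xi\in\mathcal D$. By (\ref{column}), the fourth power of the left side is
\[
\int_{[-n,n]^2}ds\,ds'\,\nu(s)\nu(s')\,e^{-(s+s')/2}\Tr\big[\theta_s(\rho_B')\theta_{s'}(\rho_B')\big].
\]
The integrand is nonnegative, so this is at most $Q_B$, and Lemma 1 applies. Such $\xi$ are dense in $L^2\cap L^4$ for the sum of the two norms (Appendix B). The images of an approximating sequence converge in $L^2$, and by (\ref{L4}) they are Cauchy in $L^4$. The two limits agree, since both are limits in measure. So (\ref{L4}) holds in general. \qed

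\head{Lemma 3:} \emph{Let $\Psi\in\Hh$ be any unit vector for which $\rho_A$ and $\bar\rho$ have finite entropy. Then $S(\bar\rho)\ge S_A$.}

\head{Proof:} Write $\xi=\xi_A$ and $\zeta=T\xi$, with polar decompositions $\xi=u|\xi|$ and $\zeta=v|\zeta|$. Let $\chi_n$ be the indicator function of $[1/n,n]$, and put
\[
\xi_{n,z}=u\,|\xi|^{2z}\chi_n(|\xi|),\qquad \zeta_{n,z}=|\zeta|^{2-2z}\chi_n(|\zeta|)\,v^*,
\]
\[
\varphi_n(z)=\Tr\big[\zeta_{n,z}\;1_n(s)\,e^{(\frac12-z)s}\;T\xi_{n,z}\big].
\]
The projections $\chi_n(|\xi|)$ and $\chi_n(|\zeta|)$ have finite trace. So $\varphi_n$ is entire, and it is bounded on the strip $\frac14\le\mathrm{Re}\,z\le\frac12$.

On the line $\mathrm{Re}\,z=\frac12$ we have $\|\xi_{n,z}\|_2\le1$ and $\|\zeta_{n,z}\|_2\le1$, so $|\varphi_n|\le1$. On the line $\mathrm{Re}\,z=\frac14$ we have $\|\xi_{n,z}\|_4\le1$ and $\|\zeta_{n,z}\|_{4/3}\le1$. Lemma 2 and H\"older's inequality again give $|\varphi_n|\le1$. By the three lines theorem, $|\varphi_n|\le1$ on the whole strip.

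Next we remove the cutoff. On the line $z=\frac12+it$, the functions $\varphi_n$ converge to
\begin{equation}\label{boundary}
\varphi(\tfrac12+it)=\langle\alpha_t,\beta_t\rangle,\qquad \alpha_t=e^{its}\,\zeta\,|\zeta|^{2it},\qquad\beta_t=T\big(\xi|\xi|^{2it}\big).
\end{equation}
The convergence is uniform in $t$, because the error is at most
\[
\|\xi-\xi\chi_n(|\xi|)\|_2+\|\zeta-\zeta\chi_n(|\zeta|)\|_2+\Big(\int_{|s|>n}\nu\,ds\Big)^{1/2}.
\]
The three lines theorem, applied to $\varphi_n-\varphi_m$, then gives uniform convergence on $\frac38\le\mathrm{Re}\,z\le\frac12$. The limit $\varphi$ is continuous there and analytic in the interior, with $|\varphi|\le1$ and $\varphi(\frac12)=1$.

We now differentiate (\ref{boundary}) at $t=0$. Only first moments are available, so we use an estimate of the kind employed by Ceyhan and Faulkner \cite{CeF}. Since $T$ is an isometry, $\langle\zeta,\beta_t\rangle=\Tr(\rho_A')^{1+it}$. This is the characteristic function of an integrable random variable with mean $-S_A$. Left multiplication by $e^{its}$ commutes with right multiplication by $|\zeta|^{2it}$. So $\langle\zeta,\alpha_t\rangle$ is the characteristic function of a sum of two integrable random variables, with means $\int s\,\nu\,ds=0$ and $-S(\bar\rho)$. Hence
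\[
\langle\zeta,\beta_t\rangle=1-itS_A+o(t),\qquad\langle\zeta,\alpha_t\rangle=1-itS(\bar\rho)+o(t).
\]
All three vectors have norm one. Taking real parts shows that $\|\alpha_t-\zeta\|_2^2$ and $\|\beta_t-\zeta\|_2^2$ are $o(t)$. Therefore
\begin{align*}
\varphi(\tfrac12+it)&=\langle\alpha_t,\zeta\rangle+\langle\zeta,\beta_t\rangle-1+\langle\alpha_t-\zeta,\beta_t-\zeta\rangle\\
&=1+it\,d+o(t),\qquad\qquad d=S(\bar\rho)-S_A .
\end{align*}

Finally consider $\psi(z)=(\varphi(z)-1)/(z-\frac12)$ on the half disc $|z-\frac12|\le\frac18$, $\mathrm{Re}\,z\le\frac12$, with the centre removed. It is bounded on the boundary, and $|\psi(z)|\le2/|z-\frac12|$ inside. By the Phragm\'en-Lindel\"of principle it is bounded throughout. It tends to $d$ along both halves of the diameter, so by Lindel\"of's theorem it tends to $d$ along every approach to the centre. (Both results are in section 5.6 of \cite{Tit}, in the variable $1/(z-\frac12)$.) On the real axis,
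\[
\mathrm{Re}\,\psi(\tfrac12-\epsilon)=\frac{1-\mathrm{Re}\,\varphi(\frac12-\epsilon)}{\epsilon}\ge0 .
\]
Thus $d\ge0$. \qed

\subsection{Proof of Theorem 1}
For part a) we may assume $I_B<\infty$. We claim that $\bar\rho$ then has finite entropy and that
\begin{equation}\label{chain}
S(\bar\rho)=S_B+I_B .
\end{equation}
Left multiplication by $\rho_s$ and right multiplication by $\bar\rho$ commute. Let $(x,y)$ be distributed according to their joint spectral measure in the vector $\rho_s^{1/2}$. Then $S_{rel}(\rho_s\|\bar\rho)=\mathbb E\log(x/y)$ and $\mathbb E(y/x)\le1$. So the negative part of $\log(x/y)$ has mean at most $1$, and $\mathbb E|\log(x/y)|\le S_{rel}(\rho_s\|\bar\rho)+2$.

The scaling of the trace gives $-\mathbb E\log x=S_B+s$ and $\mathbb E|\log x|\le\Tr\rho_B|\log\rho_B|+|s|$. Also, $\mathbb E\,g(y)=\Tr\rho_sg(\bar\rho)$ for any function $g\ge0$. Averaging over $s$, we find
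\[
\Tr\bar\rho|\log\bar\rho|\le\Tr\rho_B|\log\rho_B|+\int|s|\,\nu\,ds+I_B+2<\infty .
\]
Averaging the identity $-\log y=-\log x+\log(x/y)$ now gives (\ref{chain}). Part a) follows from (\ref{chain}) and Lemma 3.

A state with a small spread in $p$ is nearly invariant under $e^{isp}$ up to a phase, so it carries little information about $s$. The precise statement is proved in Appendix A.

\head{Lemma 4:} \emph{For every unit vector $\Psi$, $I_B\le h(\frac34\Var\eta)$. If $\Psi=\Phi\otimes f$, then $I_B\le\frac12\Var\eta$.}

\medskip
This gives parts b) and c) for pure states. Appendix B reduces mixed states to pure ones. \qed

As an example, let the late-time area have a Gaussian wavefunction with standard deviation $\delta A$. Then $q$ has standard deviation $\delta A/4G_N$, and part c) reads
\begin{equation}\label{gauss}
S_B-S_A\ \ge\ -\frac{8\pi^2G_N^2}{(\delta A)^2}
\end{equation}
for every field state with finite $S_A$ and $S_B$. The boost energy of the fields may fluctuate far more than $\delta A/4G_N$. The GSL of \cite{AS,FS} is recovered by fixing $\Phi$ and sending $\delta A/G_N\to\infty$.

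\section{The exact entropy can decrease}
We now show that Theorem 1 cannot be improved to $S_B\ge S_A$, even for product states. The idea is that the dressing almost erases a perturbation of high boost frequency about the earlier cut. The same perturbation has a low frequency component about the later cut, where it therefore remains visible and lowers the entropy.

\head{Theorem 2:} \emph{Assume (H1) and (H2). Let $f$ be a normalized wavefunction with $|f(q)|\le\mathrm{const}\cdot e^{-\alpha|q|}$ for some $\alpha>\frac12$. Then there is a self-adjoint $c'\in\M_A'$, with $\|c'\|\le\frac12$ and $\langle\Omega,c'\Omega\rangle=0$, such that the states
\[
(1+\lambda c')^{1/2}\,\Omega\otimes f,\qquad 0<\lambda\le1,
\]
have finite entropy at both cuts and satisfy $S_B<S_A$.}

\medskip
The hypothesis includes Gaussians of every width and all bounded wavefunctions of compact support.

\head{Proof:} The phase of $f$ is a unitary function of $q$, which lies in both algebras. So we may take $f\ge0$. Put $F=e^{q/2}f$ and $\sigma=F(q)^2$. Since $\alpha>\frac12$, $F$ is bounded and $\Tr\sigma^{1/2}=\int e^{-q}F\,dq<\infty$.

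Take any self-adjoint $c'\in\M_A'$ with $\|c'\|\le\frac12$ and zero vacuum expectation value. By (\ref{dictionary}), the state $(1+c')^{1/2}\Omega\otimes f$ has densities
\[
\rho_C=\sigma+F(q)\,\varpi_C(c')\,F(q),\qquad\tfrac12\sigma\le\rho_C\le\tfrac32\sigma .
\]
These are bounded and have $\Tr\rho_C^{1/2}<\infty$, so their entropies are finite. The distribution of $q$ is $f^2$ at both cuts. With $S_0$ as in (\ref{semi}), it follows that
\begin{equation}\label{SD}
S_C=S_0-D_C,\qquad D_C=S_{rel}(\rho_C\|\sigma).
\end{equation}
We bound $D_A$ from above and $D_B$ from below in terms of the vector
\[
\chi=e^{K_A/4}c'\Omega .
\]
It is well defined because $\M_A'\Omega$ lies in the domain of $e^{K_A/2}$, and it satisfies $J_A\chi=\chi$.

\head{The earlier cut.} Relative entropy is bounded by the sandwiched R\'enyi divergence of order two \cite{BST}:
\[
S_{rel}(\rho\|\sigma)\le\log\|\sigma^{-1/4}\rho\,\sigma^{-1/4}\|_2^2 .
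\]
Here $\sigma^{-1/4}\rho_A\sigma^{-1/4}=F+F^{1/2}\varpi_A(c')F^{1/2}$. The first term has norm one, and the two terms are orthogonal because $\Tr\rho_A=\Tr\sigma$. Using $\log(1+x)\le x$ and (\ref{dictionary}),
\[
D_A\le\|F^{1/2}\varpi_A(c')F^{1/2}\|_2^2=\langle\chi,R_1(K_A)\chi\rangle,\qquad R_1(k)=\int f(q)f(q+k)\,dq .
\]
Fix $\gamma$ with $\frac14<\gamma<\frac12\min(\alpha,1)$. The decay of $f$ gives $R_1(k)\le C_1e^{-2\gamma|k|}$, so
\begin{equation}\label{upper}
D_A\le C_1\,\big\|e^{-\gamma|K_A|}\chi\big\|^2 .
\end{equation}

\head{The later cut.} Let $L=\frac32\|F\|_\infty^2$. For $0<x,y\le L$ we have $x\log(x/y)-x+y\ge(x-y)^2/2L$. Integrate this against the positive measure $\Tr[dE_{\rho_B}(x)\,dE_\sigma(y)]$ built from the spectral projections of $\rho_B$ and $\sigma$. With (\ref{dictionary}), this gives
\[
2L\,D_B\ge\|\rho_B-\sigma\|_2^2=\langle c'\Omega,R_2(K_B)\,c'\Omega\rangle,\qquad R_2(k)=\int f(q)^2F(q+k)^2dq .
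\]
The function $R_2$ is nonnegative and continuous, and $R_2(0)>0$. So on some interval $[-\delta,\delta]$ it exceeds a positive multiple of $e^{k/2}$. Let $P$ be the spectral projection of $K_A$ for this interval. Since $K_B=U(1)K_AU(-1)$,
\[
D_B\ge C_2\,\big\|P\,e^{K_A/4}\,U(-1)\,c'\Omega\big\|^2
\]
with $C_2>0$. For real $t$, (\ref{borchers}) gives
\[
P\Delta_A^{it}\,U(-1)\,c'\Omega=P\,U(-e^{-2\pi t})\,\Delta_A^{it}\,c'\Omega .
\]
Both sides extend continuously to $0\le\mathrm{Im}\,t\le\frac14$ and are analytic inside. For the right side this uses $\E\ge0$ and $\mathrm{Im}(-e^{-2\pi t})\ge0$. At $t=i/4$ the translation becomes $U(i)=e^{-\E}$, and so
\begin{equation}\label{lower}
D_B\ge C_2\,\big\|Pe^{-\E}\chi\big\|^2 .
\end{equation}

\head{Comparison.} The constants $C_1$ and $C_2$ do not depend on $c'$, and both bounds are quadratic in $c'$. By (\ref{SD}), the theorem follows unless
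\begin{equation}\label{false}
C_2\,\big\|Pe^{-\E}\chi\big\|^2\le C_1\,\big\|e^{-\gamma|K_A|}\chi\big\|^2
\end{equation}
for all self-adjoint $c'\in\M_A'$ with zero vacuum expectation value. Suppose that (\ref{false}) holds. The operators on both sides commute with $J_A$, and inner products of $J_A$-invariant vectors are real. So for two such vectors $\chi_1,\chi_2$, each side evaluated on $\chi_1+i\chi_2$ is the sum of its values on $\chi_1$ and $\chi_2$. Since $e^{K_A/4}\M_A'\Omega$ is dense in $\mathcal H$, (\ref{false}) extends to all $\chi$ orthogonal to $\Omega$.

The subspace $(\ker\E)^\perp$ is nonzero and orthogonal to $\Omega$. By (\ref{borchers}), the groups $\E^{ir}$ and $\Delta_A^{it}$ satisfy the Weyl relations on it. By the Stone-von Neumann theorem it contains a reducing subspace $L^2(\R,du)$ on which
\[
\E=e^u,\qquad K_A=-2\pi i\,\partial_u .
\]
In this subspace take $\psi(u)=\sin(\delta u/2\pi)/u$, which satisfies $P\psi=\psi$. Then (\ref{false}) gives $|\langle e^{-\E}\psi,\chi\rangle|\le\mathrm{const}\cdot\|e^{-\gamma|K_A|}\chi\|$ for all $\chi\in L^2(\R,du)$. Hence $e^{-\E}\psi$ lies in the domain of $e^{\gamma|K_A|}$. By Fourier inversion, the entire function $e^{-e^u}\psi(u)$ must then be bounded on each line $\mathrm{Im}\,u=b$ with $|b|<2\pi\gamma$.

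Since $\frac14<\gamma<\frac12$, we can choose such a $b$ in $(\pi/2,\pi)$. On that line
\[
\big|e^{-e^u}\psi(u)\big|\ge\exp\big(|\cos b|\,e^{\mathrm{Re}\,u}\big)\,\frac{\sinh(\delta b/2\pi)}{|u|},
\]
which is unbounded. This contradiction proves the theorem. \qed

Theorem 2 also tells us how good Theorem 1 is. Let $\mathcal V(x)$ be the supremum of $S_A-S_B$ over all states with finite entropies and $\Var\eta\le x$.

\head{Corollary:} \emph{Assume (H1) and (H2). There are constants $c,x_1>0$ such that for $0<x\le x_1$,}
\begin{equation}\label{sharp}
c\,x\ \le\ \mathcal V(x)\ \le\ h(\tfrac34x)=\tfrac34\,x\log\frac1x+O(x).
\end{equation}

\head{Proof:} The upper bound is Theorem 1. For the lower bound, fix a real, smooth, compactly supported wavefunction $f_1$, and let $x_1$ be its value of $\Var\eta$. Theorem 2 gives a state $\Psi_1=\Phi\otimes f_1$ with $S_A-S_B=d_1>0$. Choose another such wavefunction $f_0$, with support disjoint from that of $f_1$, and so wide that its value of $\Var\eta$ is at most $x/2$. The state $\Psi_0=\Omega\otimes f_0$ has $S_A=S_B$.

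Mix $\Psi_1$ and $\Psi_0$ with weights $w=x/2x_1$ and $1-w$. Both have $\langle\eta\rangle=0$, so the mixture has $\Var\eta\le x$. At each cut, the two densities are supported under orthogonal spectral projections of $q$. The entropy of the mixture is therefore the average entropy plus $-w\log w-(1-w)\log(1-w)$. Hence $S_A-S_B=wd_1=(d_1/2x_1)\,x$. \qed

\section{Discussion}
The exact entropy of the crossed product algebras is not monotone along the horizon, but its failure to be monotone is bounded by the sharpness of the clock alone. The earlier condition, that the area fluctuate much more than the boost energy of the fields, is needed for the entropy formula (\ref{semi}). It is not needed for the second law. For an unentangled Gaussian clock, (\ref{gauss}) shows that it is enough for the area to fluctuate by many Planck units.

The bound does not accumulate in time, because Theorem 1 compares any two ordered cuts directly. Along a family of cuts labelled by $v$, the exact entropy $S(v)$ stays within $h(\frac34\Var\eta)$ of the nondecreasing function $\sup_{v'\le v}S(v')$. This includes the processes described in \cite{JK}, in which the state leaves the semiclassical regime and later returns to it. Since Theorem 1 uses only (H1), it also applies to the crossed products (\ref{algebra}) of any two nested regions with a common cyclic and separating vector, whether or not the modular flows are geometric.

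Our results are statements about the algebras (\ref{algebra}), and they inherit the physical assumptions of that construction. Gravity is treated perturbatively, and only the boost constraint is imposed. Outside the regime of (\ref{semi}), we follow \cite{JK} in taking the von Neumann entropy as the definition of the generalized entropy.

Two questions remain open. We do not know whether the logarithm in (\ref{sharp}) is needed for entangled states; it is absent when the clock is pure. Also, Theorem 2 requires $|f|^2$ to decay exponentially at a rate greater than one. We have not decided whether some more slowly decaying $f$ makes the entropy exactly monotone for all field states.

\appendix
\section*{Appendix}
\section{The information carried by a shift of the charge}
Let $X_k,Y_k$ be independent standard Gaussian variables, and put
\begin{equation}\label{series}
s=\sum_{k\ge1}\frac{X_kY_k}{k-\frac12}.
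\end{equation}
The series converges in mean square. Its characteristic function is
\[
\prod_{k\ge1}\Big(1+\frac{p^2}{(k-\frac12)^2}\Big)^{-1/2}=(\cosh\pi p)^{-1/2}=1-\frac{\pi^2p^2}4+\frac{7\pi^4p^4}{96}+\dots
\]
So (\ref{nu}) defines an even probability distribution. It has a smooth density because the characteristic function decays exponentially. Its second and fourth moments are $m_2=\pi^2/2$ and $m_4=7\pi^4/4$.

Given the $X_k$, the variable $s$ is a centred Gaussian of some variance $V$. Thus $\nu=\mathbb E\,g_V>0$, where $g_V$ is the Gaussian density, and $s\nu'(s)=-\mathbb E[s^2g_V(s)/V]$. The Cauchy-Schwarz inequality gives $(s\nu')^2/\nu\le\mathbb E[s^4g_V/V^2]$. The right side integrates to $3$, so
\begin{equation}\label{score}
\big\|s\,(\sqrt\nu)'\big\|\le\frac{\sqrt3}2 .
\end{equation}
In proving Lemma 4 we may assume that $\Var\eta=4\pi^2\Var p$ is finite.

\head{General states.} Let $\tau=\int ds\,\nu(s)\,e^{isp}|\Psi\rangle\langle\Psi|e^{-isp}$, a density operator on $\Hh$. Relative entropy can only grow when $\Mh_B'$ is enlarged to $\mathcal B(\Hh)$. So $I_B$ is at most the ordinary von Neumann entropy of $\tau$. The vector $\sqrt{\nu(s)}\,e^{isp}\Psi$ purifies $\tau$, and its other marginal, on $L^2(\R,ds)$, is
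\[
\tau'=\int d\mu(p)\,|\phi_p\rangle\langle\phi_p|,\qquad\phi_p(s)=e^{isp}\sqrt{\nu(s)} .
\]
Here $\mu$ is the distribution of $p$ in $\Psi$. After conjugating $\tau'$ by $e^{-is\langle p\rangle}$, we may assume that $\mu$ has mean zero. Let $\lambda_0\ge\lambda_1\ge\dots$ be the eigenvalues of $\tau'$. A probability distribution on $\{0,1,2,\dots\}$ with mean at most $x$ has entropy at most $h(x)$. It is therefore enough to show that
\begin{equation}\label{goal}
\sum_nn\lambda_n\le3\pi^2\Var p .
\end{equation}

Write $\tau'=NN^*$, where $N:L^2(\mu)\to L^2(\R,ds)$ has kernel $\phi_p(s)$. Let $N_1$ have kernel $\psi_p=\phi_p-\phi_0$, and let $\tilde\lambda_0\ge\tilde\lambda_1\ge\dots$ be the eigenvalues of $N_1N_1^*$. Since $N-N_1$ has rank one, $\lambda_{n+1}\le\tilde\lambda_n$. For $\ell>0$, the oscillator
\[
H=\tfrac12\big(\ell^{-2}s^2-\ell^2\partial_s^2+1\big)
\]
has simple eigenvalues $1,2,3,\dots$. By the min-max principle,
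\[
\sum_nn\lambda_n\le\sum_n(n+1)\tilde\lambda_n\le\int d\mu(p)\,\|H^{1/2}\psi_p\|^2 .
\]
From $|e^{isp}-1|\le|sp|$ and (\ref{score}),
\[
\|\psi_p\|^2\le m_2\,p^2,\qquad\|s\psi_p\|^2\le m_4\,p^2,\qquad\|\partial_s\psi_p\|\le\Big(1+\frac{\sqrt3}2\Big)|p| .
\]
Choosing $\ell^2=\sqrt{m_4}/(1+\sqrt3/2)$, we obtain
\[
\|H^{1/2}\psi_p\|^2\le\Big[\frac{\sqrt7}2\Big(1+\frac{\sqrt3}2\Big)+\frac14\Big]\pi^2p^2\le3\pi^2p^2 .
\]
This proves (\ref{goal}), and hence $I_B\le h(\frac34\Var\eta)$.

\head{Product states.} Every operator in $\Mh_B'$ commutes with $q$, so $\Mh_B'\subset\mathcal B(\mathcal H)\otimes L^\infty(\R,dq)$. On the larger algebra, $e^{isp}(\Phi\otimes f)$ is the product of a fixed state of the fields and the classical distribution $r(q+s)^2$, where $r=|f|$. By monotonicity of relative entropy,
\[
I_B\le\int dq\,\Ent\big[r(q+s)^2\big],\qquad\Ent[Z]=\mathbb E[Z\log Z]-\mathbb EZ\,\log\mathbb EZ ,
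\]
where the expectation is over $s$. The right side is a classical mutual information. We bound it by a logarithmic Sobolev inequality, a method also used in \cite{ALPC}. Note that $\|r'\|^2\le\Var p$, since $r=|e^{-i\langle p\rangle q}f|$.

Gross's inequality \cite{Gross} states that $\Ent[\phi^2]\le2\,\mathbb E|\nabla\phi|^2$ for a smooth function $\phi$ of finitely many independent standard Gaussians. Let $s_n$ be the $n$-th partial sum of (\ref{series}), and suppose first that $r$ is smooth with compact support. Apply the inequality to $\phi=r(q+s_n)$ and integrate over $q$:
\[
\int dq\,\Ent\big[r(q+s_n)^2\big]\le2\|r'\|^2\,\mathbb E|\nabla s_n|^2=2\|r'\|^2\sum_{k\le n}\frac2{(k-\frac12)^2}\le2\pi^2\|r'\|^2 .
\]
The integrand on the left is nonnegative and converges pointwise as $n\to\infty$. By Fatou's lemma, the bound holds with $s$ in place of $s_n$. A general $r$ is a limit of smooth compactly supported functions in the Sobolev space $H^1(\R)$, and hence also a uniform limit. Fatou's lemma applies again. Thus $I_B\le2\pi^2\Var p=\frac12\Var\eta$. \qed

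\section{Two technical steps}
\head{Claim:} \emph{The span of the operators $F(q)\pi_A(a)$, with $a\in\M_A$ and $F$ bounded of compact support, is dense in $L^2(\Mh_A)\cap L^4(\Mh_A)$.}

\medskip
This span is $W_A^{-1}\mathcal D$. A continuous functional on $L^2\cap L^4$ has the form $\Tr(\zeta\,\cdot\,)$ with $\zeta\in L^2+L^{4/3}$. Suppose that it vanishes on the span. For each $F$ we have $\zeta F(q)\in L^1$, and $\Tr[\zeta F(q)e^{itq}\pi_A(a)]=0$ for all $t$ and $a$. The operators $e^{itq}\pi_A(a)$ span a $\sigma$-weakly dense subalgebra of $\Mh_A$, so $\zeta F(q)=0$. Taking $F=1_n$ and $n\to\infty$ gives $\zeta=0$. The claim follows from the Hahn-Banach theorem.

\head{Claim:} \emph{Parts b) and c) of Theorem 1 for pure states imply the same statements for mixed states.}

\medskip
Let the state be $\sum_ir_i|\Psi_i\rangle\langle\Psi_i|$. On $\mathcal H\otimes\ell^2\otimes\ell^2$, consider
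\[
\M_C\otimes\mathcal B(\ell^2)\otimes1,\qquad\Omega\otimes\sum_{i\ge0}\sqrt{w_i}\,|i\rangle|i\rangle ,
\]
where $w_i>0$ and $\sum_iw_i=1$. These algebras and this vector satisfy (H1). Apply the theorem to the pure state $\sum_i\sqrt{r_i}\,\Psi_i\otimes|0\rangle|i\rangle$. It has the same distribution of $\eta$ as the mixed state. In case c) it is again the product of a field vector with $f$.

The projection $e_0=|0\rangle\langle0|\in\mathcal B(\ell^2)$ is invariant under modular flow. The corner of the new crossed product defined by $e_0$ is therefore $\Mh_C\otimes e_0$, and by (\ref{trace}) the trace on this corner is $w_0\Tr$. The pure state is supported in this corner and agrees there with the given mixed state. Its density is $w_0^{-1}\rho_C\otimes e_0$, so its entropy is $S_C+\log w_0$. The constant cancels in $S_B-S_A$.

\end{document}
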